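\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Lie}{Lie}

\title[Even Selmer ranks of CM abelian varieties]{A short proof that CM abelian varieties have even $p^{\infty}$--Selmer rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
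\subjclass[2020]{11G15, 14K22, 11R34}

\begin{document}

\begin{abstract}
Bell showed that an abelian variety over a number field, with complex multiplication defined over that field, has even $p^{\infty}$--Selmer rank for every prime $p$. We give a simpler proof, by counting dimensions in the Poitou--Tate sequence. It uses neither the isogeny invariance of the Birch--Swinnerton-Dyer formula nor the Cassels--Tate pairing, and it treats split, inert and ramified primes alike.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety over a number field $K$, and suppose that $\End_K(A)\otimes\Q$ contains a field $M$ of even degree. Then $A$ has even rank, because $A(K)\otimes\Q$ is an $M$-vector space. Selmer groups only give modules over $M\otimes\Q_p$, and these can have odd dimension over $\Q_p$. We will see that the vector space argument can still be used, if it is applied to the Lie algebra and the homology of $A$.

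Write $\delta_p$ for the $\Z_p$-corank of $\Sha(A/K)[p^{\infty}]$, so that the $p^{\infty}$--Selmer rank is $\rk_p(A)=\rk(A)+\delta_p$. We will prove the following result of Bell, in the more general of the two forms that he gives (\cite{Bell}, Theorem 1 and Remark 12).

\begin{theorem}\label{main}
Let $A/K$ be a polarised abelian variety, and $M\subset\End_K(A)\otimes\Q$ a subfield on which the Rosati involution restricts to a non-trivial automorphism. Then $\rk_p(A)$ is even for every prime $p$. In particular, this holds if $A$ has complex multiplication by $M$ over $K$.
\end{theorem}

For elliptic curves, \v{C}esnavi\v{c}ius \cite{Ces} obtained this from the $p$-parity conjecture for curves with a $p$-isogeny. Bell's proof starts from the formula behind the isogeny invariance of the Birch--Swinnerton-Dyer quotient (\cite{Milne}, I.7.3.1). He applies it to a self-isogeny, cancels the volumes and regulators, and removes the non-divisible part of $\Sha$ with the Cassels--Tate pairing. The resulting identity between valuations of determinants is extended to $\End_K(A)\otimes\Q_p$, and used to compare conjugate primes of $M$; self-conjugate primes are handled separately. His second version (\cite{Bell}, Remark 13) replaces the first steps by the Selmer group form of isogeny invariance, due to T. and V. Dokchitser (\cite{DD10}, Theorem 4.3).

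We keep Bell's plan of matching each component of the Selmer group with its conjugate, but need none of these steps. After extending scalars, the components are indexed by the embeddings $\sigma$ of $M$, and no embedding is its own conjugate. Call their dimensions $r_\sigma$. One exact sequence expresses $r_\sigma-r_{\bar\sigma}$ in terms of the Lie algebra and homology of $A$. These are $M$-vector spaces, so $r_\sigma-r_{\bar\sigma}$ does not depend on $\sigma$. It also changes sign under conjugation, so it is zero. The theorems of Tate and Poitou that we quote are those from which the isogeny formula is itself derived.

Counting dimensions in the Poitou--Tate sequence is a standard technique. Lemma \ref{count}, which we prove in full, is a form of the formula of Greenberg \cite{Gre} and Wiles (\cite{Wiles}, Proposition 1.6); for $p$-adic representations see Fontaine and Perrin-Riou (\cite{FPR}, II.2.2). Dee uses such a count for Hecke characters attached to CM elliptic curves, at supersingular primes (\cite{Dee}, Proposition 4.4.1). There is also a precedent for replacing self-isogenies by duality. T. and V. Dokchitser \cite{DD09} use self-isogenies to show that Selmer groups are self-dual as Galois representations, and note that this also follows from Poitou--Tate duality, by work of Greenberg and of Nekov\'a\v{r} (\cite{Nek}, 12.5.9.5).

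A field with an automorphism of order two has even degree, so $\rk(A)$ is even in Theorem \ref{main}. We therefore also recover Corollary 2 of \cite{Bell}.

\begin{corollary}
For $A$ as in Theorem \ref{main}, $\delta_p$ is even. Thus $\Sha(A/K)[p^{\infty}]$ is either finite or has a subgroup isomorphic to $(\Q_p/\Z_p)^2$.
\end{corollary}

\subsection*{Notation}
Fix $A$, $M$ and $p$ as in Theorem \ref{main}, and write $a\mapsto\bar a$ for the Rosati involution on $M$. Complex multiplication is the case where $M$ is a CM field of degree $2\dim A$ and this involution is complex conjugation.

Let $F$ be a finite extension of $\Q_p$ containing a Galois closure of $M$. Dimensions and duals $(-)^*$ are taken over $F$ unless indicated otherwise. For an embedding $\sigma:M\to F$, put $\bar\sigma(a)=\sigma(\bar a)$. As the involution is non-trivial, $\bar\sigma\neq\sigma$.

Let $S$ be the set of places of $K$ which are infinite, divide $p$, or are of bad reduction for $A$. Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. A \emph{representation} $W$ is a finite-dimensional $F$-vector space with a continuous linear action of $G_S$. Using continuous cohomology, we write
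\[
H^i(W)=H^i(G_S,W),\qquad P(W)=\bigoplus_{v\in S}H^1(K_v,W),\qquad W^D=\Hom_F(W,F(1)).
\]
The infinite places contribute $0$ to $P(W)$, even when $p=2$.

\begin{definition}[Selmer group]
For a subspace $U\subset P(W)$, let $\Sel(W,U)$ be the preimage of $U$ under the localisation map $H^1(W)\to P(W)$.
\end{definition}

\section{Duality}

We will use the following classical theorem.

\begin{theorem}[Tate, Poitou; \cite{Milne}, I.2.3, I.4.10, I.4.15, I.5.1]\label{PT}
Let $W$ be a representation. The spaces $H^i(W)$ and $P(W)$ are finite-dimensional, and the following hold.
\begin{enumerate}
\item[(a)] The sum of the local cup products is a perfect pairing $P(W)\times P(W^D)\to F$.
\item[(b)] There is an exact sequence
\[
H^1(W)\to P(W)\to H^1(W^D)^*\to H^2(W)\to\bigoplus_{v\in S,\ v\nmid\infty}H^0(K_v,W^D)^*,
\]
whose first map is localisation and whose second is the transpose of localisation.
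\item[(c)] $\displaystyle\sum_{i=0}^2(-1)^i\dim H^i(W)=\sum_{v\mid\infty}\dim H^0(K_v,W)-[K:\Q]\dim W$.
\end{enumerate}
\end{theorem}

Milne states these results for finite modules. As usual, the form above is obtained by applying them to $T/p^nT$ for a stable lattice $T\subset W$. For (a) and (b) one takes inverse limits, which are exact on finite groups, and inverts $p$. For (c) one compares rates of growth in $n$.

\begin{lemma}\label{count}
Suppose $H^0(K_v,W)=H^0(K_v,W^D)=0$ for all finite $v\in S$. Let $U\subset P(W)$ be a subspace, with annihilator $U^\perp\subset P(W^D)$. Then
\begin{multline*}
\dim\Sel(W,U)-\dim\Sel(W^D,U^\perp)\\
=[K:\Q]\dim W-\sum_{v\mid\infty}\dim H^0(K_v,W)-\dim U^\perp.
\end{multline*}
\end{lemma}

\begin{proof}
The map $U\to H^1(W^D)^*$ given by (b) is the transpose of $H^1(W^D)\to P(W^D)/U^\perp$, so its cokernel is $\Sel(W^D,U^\perp)^*$. The last term of (b) is zero by hypothesis. Dividing the second and third terms by $U$ and its image, we get an exact sequence
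\[
0\to\Sel(W,U)\to H^1(W)\to P(W)/U\to\Sel(W^D,U^\perp)^*\to H^2(W)\to0.
\]
By (a), $\dim P(W)/U=\dim U^\perp$. The difference we want is therefore
\[
\dim H^1(W)-\dim H^2(W)-\dim U^\perp.
\]
Now apply (c), noting that $H^0(W)\subset H^0(K_v,W)=0$ for $v\mid p$.
\end{proof}

\section{Complex Multiplication}

Let $V=T_p(A)\otimes_{\Z_p}F$, and let $U$ be the image of the injective Kummer map
\[
\bigoplus_{v\in S}\Big(\varprojlim_n A(K_v)/p^nA(K_v)\Big)\otimes_{\Z_p}F\longrightarrow P(V).
\]
We recall three standard facts, which hold for any polarised abelian variety.

\begin{enumerate}
\item[(i)] \emph{Descent} (\cite{Milne}, Section I.6). We have $\Sel(V,U)=(\varprojlim_n\Sel_{p^n}(A/K))\otimes_{\Z_p}F$. The limit is an extension of $T_p\Sha(A/K)$ by $A(K)\otimes\Z_p$, so $\dim\Sel(V,U)=\rk_p(A)$.

\item[(ii)] \emph{The Weil pairing.} The polarisation gives a perfect Galois-equivariant pairing $e:V\times V\to F(1)$, whose adjoint involution on $\End_K(A)\otimes\Q$ is the Rosati involution (\cite{Mum}, Section 20). Under the induced pairing on $P(V)$, the subspace $U$ is its own annihilator. This is Tate's local duality (\cite{Milne}, I.3.4; see also \cite{BK}, 3.8 and 3.11).

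\item[(iii)] \emph{The logarithm} (cf. \cite{Milne}, I.3.3). For finite $v$, the homomorphism $\log:A(K_v)\to\Lie(A)\otimes_KK_v$ commutes with $\End_K(A)$, and has finite kernel and compact open image. In particular $A(K_v)$ has finite torsion, so $H^0(K_v,V)=0$.
\end{enumerate}

Since $M\otimes_\Q F=\prod_{\sigma:M\to F}F$, every $M\otimes_\Q F$-module $N$ is the direct sum of its eigenspaces
\[
N_\sigma=\{x\in N: ax=\sigma(a)x\text{ for all }a\in M\}.
\]
The action of $M$ on $V$ commutes with $G_S$, and the induced action on $P(V)$ preserves $U$. So each $V_\sigma$ is a representation, $U_\sigma\subset P(V_\sigma)$, and (i) gives
\begin{equation}\label{sum}
\rk_p(A)=\sum_\sigma r_\sigma,\qquad\text{where } r_\sigma=\dim\Sel(V_\sigma,U_\sigma).
\end{equation}

\begin{lemma}\label{rational}
The dimensions of $V_\sigma$, of $H^0(K_v,V_\sigma)$ for each $v\mid\infty$, and of $U_\sigma$ do not depend on $\sigma$.
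\end{lemma}

\begin{proof}
If $N$ is an $M$-vector space, then $N\otimes_\Q F$ is free over $M\otimes_\Q F$, so each of its eigenspaces has dimension $\dim_MN$. It is enough to show that $V$, $H^0(K_v,V)$ and $U$ have this form.

For $v\mid\infty$, let $B_v=H_1(A(\bar K_v),\Q)$. Then $V\cong B_v\otimes_\Q F$, compatibly with the commuting actions of $M$ and $\Gal(\bar K_v/K_v)$. Hence also $H^0(K_v,V)\cong H^0(K_v,B_v)\otimes_\Q F$. By (iii), only the places above $p$ contribute to $U$, and the logarithm gives an $M\otimes_\Q F$-linear isomorphism
\[
U\cong\bigoplus_{v\mid p}(\Lie(A)\otimes_KK_v)\otimes_{\Q_p}F=\Lie(A)\otimes_\Q F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (ii), $e(ax,y)=e(x,\bar ay)$ for $a\in M$, so $V_\sigma$ is orthogonal to $V_\tau$ unless $\tau=\bar\sigma$. Thus $e$ identifies $V_\sigma^D$ with $V_{\bar\sigma}$. An element of $P(V_{\bar\sigma})$ is automatically orthogonal to $U_\tau$ for $\tau\ne\sigma$, so it annihilates $U_\sigma$ exactly when it annihilates $U$, that is, when it lies in $U$. Hence $U_\sigma^\perp=U_{\bar\sigma}$.

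By (iii) we may apply Lemma \ref{count} to $V_\sigma$ and $U_\sigma$, which gives
\begin{equation}\label{diff}
r_\sigma-r_{\bar\sigma}=[K:\Q]\dim V_\sigma-\sum_{v\mid\infty}\dim H^0(K_v,V_\sigma)-\dim U_{\bar\sigma}.
\end{equation}
Replacing $\sigma$ by $\bar\sigma$ negates the left side, and by Lemma \ref{rational} it does not change the right side. So $r_\sigma=r_{\bar\sigma}$. As $\bar\sigma\neq\sigma$, the terms of the sum \eqref{sum} fall into equal pairs, and $\rk_p(A)$ is even.
\end{proof}

\begin{remark}
We did not need to evaluate any term of \eqref{diff}, but in the CM case it is easy to do so. Put $d=[K:\Q]$. The field $K$ contains the reflex field, so it has $d/2$ infinite places, all complex. Each $V_\sigma$ is a line and $\dim_M\Lie(A)=d/2$, so the right side is $d-d/2-d/2=0$.
\end{remark}

\begin{remark}
All eigenspaces of $A(K)\otimes F$ have the same dimension. By (i), the equality $r_\sigma=r_{\bar\sigma}$ therefore passes to the eigenspaces of $T_p\Sha(A/K)\otimes_{\Z_p}F$. Summing over the embeddings which induce a given prime $\mathfrak p$ of $M$, we recover Bell's comparison of the $\mathfrak p$- and $\bar{\mathfrak p}$-components of the divisible part of $\Sha$ (\cite{Bell}, Lemma 11).
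\end{remark}

\end{document}
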